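\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\tEval}{\mathcal{T}_{\mathrm{eval}}}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{Sparsifying sums of norms with a volume barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N=N_1+\cdots+N_m$ be a sum of semi-norms on $\R^n$. We give a short greedy proof
that a nonnegative combination of at most $\lceil 12n/\e^2\rceil$ summands is within a
factor $1\pm\e$ of $N$ everywhere. The potential function is built from the volumes of two
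polytopes. The only geometric input is an inequality that is proved by placing a prism on
each facet.

For well-conditioned $N$, we also give an elementary analysis of a randomized algorithm
that finds an approximation with $O(\e^{-2}n\log(n/\e)\log n)$ terms, in time nearly linear
in $m$ and polynomial in $n$. Together, these arguments prove both assertions of the main
theorem of Jambulapati, Lee, Liu, and Sidford, with smaller sparsity bounds.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $N_1,\ldots,N_m$ be semi-norms on $\R^n$. For weights $w\in\R_+^m$, write
\[
  N:=N_1+\cdots+N_m\,,\qquad N_w:=w_1N_1+\cdots+w_mN_m\,.
\]
We call $N_w$ \emph{$s$-sparse} if $w$ has at most $s$ non-zero entries, and an
\emph{$\e$-approximation of $N$} if
\begin{equation}\label{eq:approx}
  (1-\e)N(x)\le N_w(x)\le(1+\e)N(x)\,,\qquad\forall x\in\R^n\,.
\end{equation}
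For instance, the cut sparsifiers of Bencz\'ur and Karger \cite{BK96} arise when there is one
summand $|x_u-x_v|$ for each edge $uv$ of a graph.

Following \cite{JLLS23}, we call $N$ \emph{$(r,R)$-rounded} if
$r\|x\|_2\le N(x)\le R\|x\|_2$ on the orthogonal complement of $\ker(N):=\{x:N(x)=0\}$.
The main result of Jambulapati, Lee, Liu, and Sidford \cite[Theorem 1.1]{JLLS23} is that an
$O(\e^{-2}n\log(n/\e)(\log n)^{2.5})$-sparse $\e$-approximation always exists, and that for
$(r,R)$-rounded $N$ it can be found with high probability in time
$O(m(\log n)^{O(1)}+n^{O(1)})(\log(mR/r))^{O(1)}\tEval$. Here $\tEval$ is the cost of
evaluating one summand. We give a simple proof of the following stronger statement.

\begin{theorem}\label{thm:main}
Let $N_1,\ldots,N_m$ be semi-norms on $\R^n$ with $n\ge2$, and let $0<\e<1$.
\begin{enumerate}
\item[\rm(i)] The sum $N$ has a $\lceil 12n/\e^2\rceil$-sparse $\e$-approximation.
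\item[\rm(ii)] Fix a constant $c\ge1$. Given $r,R$ such that $N$ is $(r,R)$-rounded, a
randomized algorithm finds an $O(\e^{-2}n\log(n/\e)\log n)$-sparse $\e$-approximation of $N$
with probability at least $1-n^{-c}$, in time $(m+n^{O(1)})(\log(mR/r))^{O(1)}\tEval$.
\end{enumerate}
\end{theorem}

The two parts are proved independently, in Sections~\ref{sec:greedy} and~\ref{sec:alg}.
Part (i) is proved from first principles. Part (ii) uses Hoeffding's inequality and, as in
\cite{JLLS23}, an algorithm for sampling from a convex body. We do not treat the further
results of \cite{JLLS23} on sums of $p$th powers.

\paragraph{Application to symmetric submodular functions}
As observed in \cite{JLLS23}, the Lov\'asz extension \cite{Lov83} of a symmetric submodular
function $f:2^{[n]}\to\R_+$ with $f(\emptyset)=0$ is a semi-norm on $\R^n$. So by part (i), a sum
of such functions can be sparsified to $\lceil12n/\e^2\rceil$ terms. This includes the cut
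functions of hypergraphs.

\paragraph{Near-linear and linear-size sparsifiers}
The proof in \cite{JLLS23} analyzes importance sampling. It uses symmetrization, chaining
bounds for subgaussian processes, a dual Sudakov inequality, and Klartag's estimate for the
KLS constant \cite{Kla23}.

The order $n/\e^2$ in part (i) is not new. Reis and Rothvoss \cite{RR26} obtained it for
summands of the form $|\langle a_i,x\rangle|$, and Basu, Brakensiek, Chen, Putterman, Reis, and
Zhang \cite{BBCPRZ26} extended their work to all semi-norms. These are the results closest
to ours. The method of \cite{RR26} starts from the fact that the volume of a Minkowski
difference is convex in each weight separately. Hypercontractivity then shows that the set
$K\subseteq\R^m$ of perturbations of the weights obeying one side of \eqref{eq:approx} is large.
A further geometric argument shows that $K\cap-K$ is large. Finally, a partial coloring
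theorem deletes a constant fraction of the summands, and the whole procedure is iterated.

We take from \cite{RR26} the idea of measuring slack by a volume in $\R^n$. Our contribution
is to use this volume as a barrier function, in the manner of Batson, Spielman, and
Srivastava \cite{BSS12}. This handles both sides of \eqref{eq:approx} at once and removes all
of the subsequent steps.

\subsection{A volume barrier for general norms}

We want $\ell N\le N_w\le uN$ with $u/\ell$ close to $1$. The slack functions $N_w-\ell N$ and
$uN-N_w$ need not be convex. But for any even function $f$, the linear functionals lying
below $f$ form a convex set, and if this set has volume $V(f)>0$, then $f$ is positive. The
key fact is that
\[
  V(f+tM)\ge V(f)\,(1+t\,\partial_fM)
\]
for every semi-norm $M$ and every real $t$, where $\partial_fM$ is additive in $M$. This takes the
place of the identity $\det(A+tvv^\top)=\det(A)(1+t\,v^\top A^{-1}v)$.

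Our potential is the product of the two slack volumes and an exponential factor, maximized
over $\ell$ and $u$. The exponential is chosen so that, at the maximum, increasing a weight
helps the lower slack slightly more than it hurts the upper slack, on average. Hence one
new term can always multiply the potential by $e^{\e^2/4}$. Once the potential has grown by a
factor $16^n$, the ratio $u/\ell$ must be close to $1$.

Placing barriers by optimization recalls the regret-minimization view of \cite{BSS12} in
\cite{ALO15}. A product of two determinants is used as a barrier for matrices in \cite{Fri26},
as part of a partial coloring argument.

\subsection{Computing the weights via halving and homotopy}

The greedy procedure is not efficient, so part (ii) needs its own argument. Here we keep
the plan of \cite{JLLS23}: test the summands on points drawn with density $\propto e^{-G}$, for a
norm $G$ that is cheap to evaluate, and improve $G$ by a homotopy (see also \cite{LMP13}). We
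also keep their shifting argument for covering numbers, which adapts the usual proof of the
dual Sudakov inequality \cite[\S3.3]{LT91}.

The simplification comes from two familiar devices. A majority vote over independent
samples replaces the KLS estimate. Repeated random halving, as in \cite{Tal90}, replaces the
symmetrization lemma and its tail bound. What is left is one union bound over dyadic
scales. We save a logarithm there by making the increments nonnegative. This device is
related to bracketing, and it is used for submodular functions in \cite{BCCHZ26} under the name
positive chaining.

\section{Preliminaries}

Logarithms are natural unless a base is shown, $[m]:=\{1,\ldots,m\}$, and $a\lesssim b$ means
$a\le Cb$ for an absolute constant $C$. Running times count arithmetic operations on real
numbers, and $\tEval\ge1$.

\paragraph{Kernels}
Every $N_i$ vanishes on $\ker(N)$, so it is invariant under translations by $\ker(N)$. It
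therefore suffices to check \eqref{eq:approx} on $\ker(N)^\perp$, where $N$ is a norm.

\paragraph{Concentration and sampling}
The rest of this section is needed only for part (ii). We use Hoeffding's inequality
\cite{Hoe63} in two forms. In $k$ independent trials, the fraction of successes exceeds its mean
by $\alpha$ or more with probability at most $e^{-2k\alpha^2}$, and likewise for falling short. For
uniform $\xi\in\{-1,1\}^m$ and fixed $v\in\R^m$, we have $|\langle\xi,v\rangle|>\lambda\|v\|_2$ with probability at
most $2e^{-\lambda^2/2}$.

The next theorem is standard. It follows from ellipsoidal rounding \cite{GLS88} and the mixing
time of hit-and-run \cite{LV06}. We write $B_2^n$ for the Euclidean unit ball.

\begin{theorem}\label{thm:sample}
Given $0<\delta\le1/2$, numbers $a,b>0$, and a membership oracle for a convex body $K$ with
$aB_2^n\subseteq K\subseteq bB_2^n$, one can sample a point within total variation distance $\delta$ of the uniform
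distribution on $K$, using $(n\log\frac{b}{a\delta})^{O(1)}$ queries and operations.
\end{theorem}

For a norm $G$ on $\R^n$, let $B_G$ be its unit ball and $\mu_G$ the probability measure with density
proportional to $e^{-G}$. Theorem~\ref{thm:sample} also lets us sample from $\mu_G$. Indeed, multiply a
uniform point of $B_G$ by an independent sum of $n+1$ standard exponentials. The product has
density at $z$ proportional to $\int_{G(z)}^\infty t^{-n}\cdot t^ne^{-t}\,dt=e^{-G(z)}$.

\section{Linear-size sparsification}\label{sec:greedy}

In this section we prove Theorem~\ref{thm:main}(i). We pass to $\ker(N)^\perp$ and discard zero
summands. Thus $N$ is a norm on $\R^n$ with $n\ge1$, and no $N_i$ is identically zero.

Fix a finite spanning set $X$ of unit vectors with $X=-X$. Until the final paragraph of the
section, all functions are restricted to $X$. For $f:X\to\R$, define the (possibly empty)
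polytope $P(f)$ and its volume by
\[
  P(f):=\{y\in\R^n:\langle x,y\rangle\le f(x)\ \ \forall x\in X\}\,,\qquad V(f):=\vol_n(P(f))\,.
\]
The function $V$ is monotone, is continuous by dominated convergence, and satisfies
$V(tf)=t^nV(f)$ for $t>0$. If $f$ is even, then $P(f)$ is the intersection of the slabs
$|\langle x,y\rangle|\le f(x)$, so
\begin{equation}\label{eq:positive}
  V(f)>0\iff f>0\,.
\end{equation}

\subsection{A tangent inequality for the volume}

Suppose $V(f)>0$, and let $F_x:=\{y\in P(f):\langle x,y\rangle=f(x)\}$. For a semi-norm $M$, define
\[
  \partial_fM:=\frac1{V(f)}\sum_{x\in X}M(x)\vol_{n-1}(F_x)\,.
\]
This quantity is nonnegative and additive in $M$. The next lemma is a form of the classical
convexity of the volume of parallel bodies; see \cite{Mat78} and \cite[\S7.5]{Sch14}. We give a direct
proof.

\begin{lemma}[Tangent inequality]\label{lem:tangent}
If $V(f)>0$, then for every semi-norm $M$ and every $t\in\R$,
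\[
  V(f+tM)\ge V(f)\,(1+t\,\partial_fM)\,.
\]
\end{lemma}

\begin{proof}
For each $x\in X$ with $M(x)>0$, let $c_x$ be a subgradient of $M$ at $x$, so that
$\langle z,c_x\rangle\le M(z)$ for all $z$, with equality at $z=x$. Define an affine function and a prism by
\[
  h_x(p):=\frac{\langle x,p\rangle-f(x)}{M(x)}\,,\qquad
  \Pi_x:=\{y+\theta c_x: y\in F_x,\ \theta\text{ between $0$ and $t$}\}\,.
\]
The prism $\Pi_x$ has height $|t|M(x)$, so the volumes of the prisms sum to $|t|\,V(f)\,\partial_fM$.

Suppose $t>0$. A point $p=y+\theta c_x\in\Pi_x$ satisfies $\langle z,p\rangle\le f(z)+\theta M(z)$ for all $z\in X$,
with equality at $z=x$. Hence $p\in P(f+tM)$ and $h_x(p)=\max_zh_z(p)=\theta$. It follows that
$\Pi_x\cap P(f)\subseteq\{h_x=0\}$ and $\Pi_x\cap\Pi_z\subseteq\{h_x=h_z\}$. For $x\ne z$, both of these sets are
hyperplanes. So $P(f)$ and the prisms are subsets of $P(f+tM)$ that overlap only in null sets,
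and the claim follows.

Suppose $t<0$. It suffices to show that the prisms cover $P(f)\setminus P(f+tM)$. For $p$ in this set,
$\theta:=\max_zh_z(p)$ lies in $(t,0]$. Let $x$ attain the maximum. Then $\langle z,p\rangle\le f(z)+\theta M(z)$
for all $z\in X$, with equality at $z=x$. As $\theta\le0$, this gives $p-\theta c_x\in F_x$, and so $p\in\Pi_x$.
\end{proof}

\subsection{The potential function}

Put $\eta:=\e/2$. For $w\in\R_+^m$ and $\ell,u\in\R$, define
\[
  \Phi(w,\ell,u):=V(N_w-\ell N)\,e^{(1+\eta)\ell}\cdot V(uN-N_w)\,e^{-(1-\eta)u}\,,\qquad
  \Phi(w):=\max_{\ell,u}\Phi(w,\ell,u)\,.
\]
The maximum is attained and is positive. To see this, note that $V(N_w-\ell N)$ is continuous in
$\ell$, vanishes for large $\ell$, and is positive with polynomial growth as $\ell\to-\infty$. The same
holds for $V(uN-N_w)$ with the directions reversed.

\begin{lemma}[Greedy step]\label{lem:step}
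For every $w\in\R_+^m$, there are $i\in[m]$ and $t>0$ with $\Phi(w+te_i)\ge e^{\eta^2}\Phi(w)$.
\end{lemma}

\begin{proof}
Let $\ell,u$ attain $\Phi(w)$, and put $f:=N_w-\ell N$ and $g:=uN-N_w$. Replacing $\ell$ by $\ell-t$, or $u$ by
$u+t$, cannot increase $\Phi(w,\ell,u)$. By Lemma~\ref{lem:tangent} with $M=N$, this means that
\[
  1+t\,\partial_fN\le e^{(1+\eta)t}\quad\text{and}\quad 1+t\,\partial_gN\le e^{(1-\eta)t}\,,\qquad\forall t\in\R\,.
\]
Comparing slopes at $t=0$ gives $\partial_fN=1+\eta$ and $\partial_gN=1-\eta$.

The nonnegative numbers $a_i:=\partial_fN_i$ and $b_i:=\partial_gN_i$ therefore sum to $1+\eta$ and $1-\eta$,
respectively. So some $i$ has $a_i>0$ and $b_i/a_i\le(1-\eta)/(1+\eta)$. Choose $t$ with
$ta_i=\eta/(1-\eta)$, so that $tb_i\le\eta/(1+\eta)$. Passing to $w+te_i$ with the same $\ell,u$ replaces
$f$ by $f+tN_i$ and $g$ by $g-tN_i$. Lemma~\ref{lem:tangent} now gives
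\[
  \frac{\Phi(w+te_i)}{\Phi(w)}\ge(1+ta_i)(1-tb_i)\ge\frac1{1-\eta}\cdot\frac1{1+\eta}\ge e^{\eta^2}\,.\qedhere
\]
\end{proof}

\subsection{Sparsification}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Start from $w=0$, where $\Phi(0)\ge\Phi(0,-n,n)=(n/e)^{2n}V(N)^2$, and apply Lemma~\ref{lem:step}
a total of $s:=\lceil12n/\e^2\rceil$ times. Since $e^{s\eta^2}\ge e^{3n}\ge16^n$, we obtain $w$ with at most $s$
non-zero entries and
\[
  \Phi(w)\ge(4n/e)^{2n}\,V(N)^2\,.
\]
Let $\ell,u$ attain $\Phi(w)$, and put $d:=u-\ell$. By \eqref{eq:positive}, we have $\ell N<N_w<uN$. In
particular $d>0$, and both slack functions are at most $dN$. Using $d^{2n}e^{-d/2}\le(4n/e)^{2n}$, we get
\[
  \Phi(w)\le d^{2n}\,V(N)^2\,e^{\eta(u+\ell)-d}\le(4n/e)^{2n}\,V(N)^2\,e^{\eta(u+\ell)-d/2}\,.
\]
The two bounds together give $0<u-\ell\le\e(u+\ell)$. Hence the weights $\frac2{u+\ell}w$ satisfy
\eqref{eq:approx} for all $x\in X$.

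It remains to let $X$ vary. The set of $w\in\R_+^m$ that have at most $s$ non-zero entries and
satisfy \eqref{eq:approx} on $X$ is nonempty and closed. It is bounded because each $N_i$ is positive
somewhere on the spanning set $X$. These compact sets shrink as $X$ grows, so they have a
common point. That point satisfies \eqref{eq:approx} on the whole unit sphere, and hence on $\R^n$.
\end{proof}

\section{Algorithms}\label{sec:alg}

We now prove Theorem~\ref{thm:main}(ii). Here $n\ge2$, and $N$ may have a kernel. Inequalities between
functions are meant on all of $\R^n$ unless stated otherwise.

\subsection{Entropy estimates and random signs}

Throughout this subsection, $G$ is a norm, $\mu:=\mu_G$, and the number $\tau>0$ and integer $k$ satisfy
\begin{equation}\label{eq:hyp}
  N_1+\cdots+N_m\le G\,,\qquad \mu(N_i>\tau)\le\tfrac14\ \ \forall i\in[m]\,,\qquad k\ge8\log(2m)\,.
\end{equation}
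Define the semi-norm $\|x\|:=\max_iN_i(x)/\tau$.

\begin{lemma}[Nets]\label{lem:nets}
Every $x\in B_G$ has $\|x\|\le2$. For each $t\ge1$, there is a set of at most
$\min\{2e^{kt},(1+2t)^n\}$ points that comes within $\|\cdot\|$-distance $2/t$ of every point of $B_G$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\mu(A+x)\ge e^{-G(x)}\mu(A)$ for measurable $A$, and the same holds in
each factor of the product measure $\mu^k$. For $x\in B_G$, the set $\{N_i\le\tau\}$ and its translate by $x$
have total measure at least $\frac34(1+e^{-1})>1$. So they intersect, and $N_i(x)\le2\tau$.

Now let $T\subseteq B_G$ have pairwise distances greater than $2/t$. A maximal such set is the desired
net, so it suffices to bound $|T|$. The balls of radius $1/t$ around $T$ are disjoint and lie in a
ball of radius $2+1/t$. Comparing volumes modulo the kernel of $\|\cdot\|$ gives $|T|\le(1+2t)^n$.

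For the other bound, let $A$ be the set of $(z_1,\ldots,z_k)\in(\R^n)^k$ such that, for every $i$, a
strict majority of the $z_l$ have $N_i(z_l)\le\tau$. Hoeffding's inequality gives
$\mu^k(A)\ge1-me^{-k/8}\ge1/2$. So for $x\in T$, the translate $A+(tx,\ldots,tx)$ has measure at least
$e^{-kt}/2$. These translates are disjoint. Indeed, suppose $z,z'\in A$ satisfy $z_l+tx=z_l'+ty$ for all
$l$. For each $i$, the two majorities share an index $l$, so
$tN_i(x-y)\le N_i(z_l)+N_i(z_l')\le2\tau$. Thus $\|x-y\|\le2/t$, which forces $x=y$. We conclude that
$|T|\le2e^{kt}$.
\end{proof}

\begin{lemma}[Random signs]\label{lem:signs}
For uniform $\xi\in\{-1,1\}^m$, with probability at least $1-e^{-k}$,
\[
  |\xi_1N_1+\cdots+\xi_mN_m|\lesssim\sqrt{k\tau\log n}\cdot G\,.
\]
\end{lemma}

\begin{proof}
For $x\in B_G$ and $j\ge1$, let $x_j$ be a nearest point to $x$ in the net of Lemma~\ref{lem:nets} with
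$t=2^j$. We approximate the vector $(N_i(x))_{i\in[m]}$ from below by $a_0:=0$ and
\[
  a_j(i):=\max\{a_{j-1}(i),\ N_i(x_j)-2^{1-j}\tau\}\,.
\]
Then $a_j(i)\le N_i(x)\le a_j(i)+2^{2-j}\tau$ for all $j\ge0$. So the increments $v_j:=a_j-a_{j-1}$ are
nonnegative and sum to $(N_i(x))_{i\in[m]}$, and
\begin{equation}\label{eq:increments}
  \sum_{j\ge1}\|v_j\|_1\le1\,,\qquad\|v_j\|_2^2\le\|v_j\|_\infty\|v_j\|_1\le2^{3-j}\tau\|v_j\|_1\,.
\end{equation}

Put $q_j:=\min\{2^j,nj^2\}\ge2j$. The vector $v_j$ is determined by $x_1,\ldots,x_j$. Multiplying the
sizes of the first $j$ nets shows that it takes at most $e^{3kq_j}$ values as $x$ ranges over $B_G$. By
Hoeffding's inequality, $|\langle\xi,v_j\rangle|\le\sqrt{8kq_j}\,\|v_j\|_2$ for all $j$ and $x$, except with
probability $\sum_j2e^{-kq_j}\le e^{-k}$. When this holds, \eqref{eq:increments} and Cauchy--Schwarz give
\[
  \Big|\sum_i\xi_iN_i(x)\Big|\le8\sqrt{k\tau}\sum_{j\ge1}\sqrt{2^{-j}q_j\|v_j\|_1}
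  \le8\sqrt{k\tau}\,\Big(\sum_{j\ge1}\min\{1,nj^22^{-j}\}\Big)^{1/2}\lesssim\sqrt{k\tau\log n}\,.\qedhere
\]
\end{proof}

\subsection{Sparsification by halving}

\begin{lemma}[One round]\label{lem:round}
Let $G\ge N$ be a norm and $k\ge8\log(2m)$ an integer. From $k$ samples of $\mu_G$, in time
$O(km)\tEval$, one can compute $w\in\{0,1,2\}^m$ such that, with probability at least $1-3me^{-k/32}$, the
sum $N_w$ is $(3m/4)$-sparse and $|N_w-N|\lesssim\sqrt{kn\log(n)/m}\cdot G$.
\end{lemma}

\begin{proof}
Let $Z_1,\ldots,Z_k$ be the samples and $\tau:=32n/m$. Let $I$ be the set of $i$ such that $N_i(Z_l)>\tau$ for at
most $k/8$ values of $l$. Draw random signs $(\xi_i)_{i\in I}$, and negate all of them if necessary so that at
least half are $-1$. Output $w_i:=1+\xi_i$ for $i\in I$, and $w_i:=1$ otherwise.

By scaling, $\E\,e^{G(Z_l)/2}=2^n$. So Markov's inequality gives $\sum_lN(Z_l)\le\sum_lG(Z_l)\le2kn$, except
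with probability $(2/e)^{kn}\le e^{-k/4}$. Each $i\notin I$ contributes more than $k\tau/8=4kn/m$ to the sum on
the left. Hence $|I|\ge m/2$, and at least $m/4$ of the weights vanish.

By Hoeffding's inequality, an index with $\mu_G(N_i>\tau)>1/4$ lands in $I$ with probability at most
$e^{-k/32}$. If none does, then $(N_i)_{i\in I}$ satisfies \eqref{eq:hyp}, and Lemma~\ref{lem:signs} bounds
$|N_w-N|=|\sum_{i\in I}\xi_iN_i|$.
\end{proof}

\begin{lemma}[Sparsification from an upper bound]\label{lem:halving}
Let $G\ge2N$ be a norm and $0<\eta,\delta\le1/2$. From $O(\log^2(m/\delta))$ samples of $\mu_G$, in time
$O(m\log(m/\delta))\tEval$, one can compute $w\in\R_+^m$ such that, with probability at least $1-\delta$,
\[
  |N_w-N|\le\eta G\qquad\text{and $N_w$ is $s$-sparse, where}\qquad
  s:=C\eta^{-2}n\log(n)\log\frac n{\eta\delta}\,.
\]
Here $C$ is a sufficiently large absolute constant.
\end{lemma}

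\begin{proof}
Let $m_0:=m$ and $m_{j+1}:=\lfloor3m_j/4\rfloor$. As long as $m_j>s$, apply Lemma~\ref{lem:round} with
$k_j:=\lceil64\log(m_j/\delta)\rceil$ to the current reweighted summands, padded with zeros so that there are
exactly $m_j$ of them. The $m_j$ decrease geometrically. This gives the stated costs, and it also
shows that the sums below are dominated by their last terms.

The failure probabilities total at most $\sum_j3\delta^2/m_j\le\delta$. The errors, as multiples of $G$, total
at most a constant times
\[
  \sum_j\sqrt{\frac{n\log(n)\log(m_j/\delta)}{m_j}}\lesssim\sqrt{\frac{n\log(n)\log(s/\delta)}s}\,,
\]
so their total is at most $\eta$ when $C$ is large. By induction, the current sum never exceeds
$N+\eta G\le G$, which is the hypothesis needed for the next round.
\end{proof}

\subsection{Homotopy}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $m>n$, since otherwise we can keep every summand. Start with
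$G_0:=2R\|\cdot\|_2\ge2N$. Given a norm $G_j\ge2N$, use Lemma~\ref{lem:halving} to find a sparse $N_w$ with
$|N_w-N|\le G_j/8$, and set
\[
  G_{j+1}:=2N_w+\tfrac14G_j\,,\qquad\text{so that}\qquad 2N\le G_{j+1}\le2N+\tfrac12G_j\,.
\]
By induction, $4^{-j}G_0\le G_j\le4N+2^{-j}G_0$. After $J:=\lceil\log_2(2R/r)\rceil$ steps, we therefore have
$G_J\le5N$ on $\ker(N)^\perp$. One more application of Lemma~\ref{lem:halving}, with $G=G_J$ and $\eta=\e/5$,
gives \eqref{eq:approx} on $\ker(N)^\perp$, and hence everywhere.

Take $\delta=n^{-c}/(3J)$ in the first $J$ applications and $\delta=n^{-c}/3$ in the last. The output then has
the claimed sparsity. In all, we need $L:=O(J\log^2(mJ))$ samples. We draw each one by
Theorem~\ref{thm:sample} with total variation error $n^{-c}/(3L)$, so the overall failure probability is at
most $n^{-c}$.

Finally, we bound the time, aborting any failed run that exceeds the bound. Each $G_j$ is a
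combination of $\|\cdot\|_2$ and $O(Jn\log^2(nJ))$ of the $N_i$, and it lies between $4^{-J}G_0$ and $3G_0$. So
the samples cost $(n\log(mR/r))^{O(1)}\tEval$ in total. The remaining work takes time
$O(Jm\log(mJ))\tEval$.
\end{proof}

\end{document}
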